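\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\odd}{\chi_{\mathrm{o}}}
\newcommand{\pcf}{\chi_{\mathrm{pcf}}}
\newcommand{\hpcf}{\chi^h_{\mathrm{pcf}}}
\newcommand{\D}{\Delta}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}

\title{Brooks' theorem for proper conflict-free colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper coloring of a graph is \emph{$h$-conflict-free} if every vertex $v$ has at least $\min\{\deg(v),h\}$ colors that occur exactly once among its neighbors. We prove the analogue of Brooks' theorem for these colorings, for every fixed $h$ and all sufficiently large $\D$: a connected graph of maximum degree $\D$ can be colored with $h\D$ colors unless it belongs to an explicit family, whose members need exactly $h\D+1$. For $h=1$ the exceptions are the graphs in which every block is $K_{\D+1}$ with each edge subdivided at most once, and the same characterization holds for odd colorings. For $h\ge2$ the exceptions are incidence graphs of Steiner systems. The best earlier bound was $h\D+O(h\log\D)$.

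We also show that a graph needing more than $h\D-\D^{4/5}$ colors must contain a correspondingly large near-clique. For $h=1$ the characterization cannot be carried one color further unless $\mathrm{P}=\mathrm{NP}$, since coloring with $\D-1$ colors is NP-complete.
\end{abstract}

\section{Introduction and main results}

We consider only finite simple graphs. We write $N_G(v)$ and $\deg_G(v)$ for the neighborhood and the degree of a vertex $v$, $\D(G)$ for the maximum degree, and $[k]$ for $\{1,\dots,k\}$. The greedy algorithm gives $\chi(G)\le\D(G)+1$, and Brooks~\cite{Brooks} showed that the only connected graphs attaining this bound are the complete graphs and the odd cycles. We prove the corresponding theorem, for large maximum degree, for several colorings that lie between proper colorings of $G$ and proper colorings of its square.

Under a (partial) coloring, a color is \emph{unique} on a set $S$ if exactly one vertex of $S$ has it, and \emph{repeated} on $S$ if at least two do. The unique and repeated colors of a vertex $v$ are those of $N_G(v)$. A proper coloring is \emph{odd}~\cite{PS} if every non-isolated vertex sees some color an odd number of times, and it is \emph{conflict-free}~\cite{FLRS} if every non-isolated vertex has a unique color. More generally, following Cho, Choi, Kwon, and Park~\cite{CCKP}, it is \emph{$h$-conflict-free}, or \emph{$h$-CF}, if every vertex $v$ has at least $h_v=\min\{\deg_G(v),h\}$ unique colors. The least numbers of colors in such colorings are $\odd(G)$, $\pcf(G)$, and $\hpcf(G)$, so that $\odd(G)\le\pcf(G)=\pcf^1(G)$. Most work on the maximum degree has been directed at the following conjecture of Caro, Petru\v{s}evski, and \v{S}krekovski.

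\begin{conjecture}[\cite{CPSodd,CPSpcf}]\label{conj:cps}
Every connected graph $G$ with $\D(G)\ge3$ satisfies $\odd(G)\le\pcf(G)\le\D(G)+1$.
\end{conjecture}

Write $\D=\D(G)$. The case $\D=3$ follows from a theorem of Liu and Yu~\cite{LY}. Cho, Choi, Kwon, and Park~\cite{CCKP} proved that $\hpcf(G)\le(h+1)\D-1$ whenever $\D\ge h+2$. For large $\D$, Cranston and Liu~\cite{CL} obtained $\pcf(G)\le1.656\D$, and Liu and Reed~\cite{LR} obtained $\pcf(G)\le\D+O(\D^{2/3}\log\D)$. Dai, Ouyang, and Pirot~\cite{DOP} showed that $\odd(G)\le\D+O(\log\D)$. The strongest bound known to us is $\hpcf(G)\le h\D+O(h\log\D)$, due to Chuet, Dai, Ouyang, and Pirot, who also extended the conjecture.

\begin{conjecture}[\cite{CDOP}]\label{conj:cdop}
For every $h\ge1$, every graph of sufficiently large maximum degree $\D$ satisfies $\hpcf(G)\le h\D+1$.
\end{conjecture}

Both conjectures correspond to the greedy bound. The counterpart of Brooks' theorem has to save one more color and identify the graphs for which this is impossible. We now describe these graphs.

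A \emph{subdivided $K_{\D+1}$} arises from $K_{\D+1}$ by subdividing each edge at most once. Let $\cE_{1,\D}$ be the class of connected graphs of maximum degree $\D$ in which every block is a subdivided $K_{\D+1}$. The original vertices of a block already have degree $\D$, so different blocks meet only in subdividing vertices. For $h\ge2$, let $\cE_{h,\D}$ be the class of point--line incidence graphs of Steiner systems $S(2,h+1,h\D+1)$. Such a system has $h\D+1$ points, each line has $h+1$ points, and every two points lie on exactly one line, so each point lies on $\D$ lines. Our main result is the following.

\begin{theorem}\label{thm:main}
For every $h\ge1$ there is $\D_0$ such that the following holds for all $\D\ge\D_0$. If $G$ is a connected graph with $\D(G)\le\D$, then
\[
\hpcf(G)\le h\D
\]
unless $G\in\cE_{h,\D}$. Every $G\in\cE_{h,\D}$ satisfies $\hpcf(G)=h\D+1$, and if $h=1$, then also $\odd(G)=\D+1$.
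\end{theorem}

Subdivided cliques are the standard tight examples for Conjecture~\ref{conj:cps}, and graphs whose blocks are all $5$-cycles play a role like that of $\cE_{1,\D}$ for odd $4$-colorings~\cite{CCKPodd}. That $h\D+1$ colors are sometimes needed was observed in~\cite{DOP}. The graphs built from orthogonal Latin squares in~\cite{CCKP} are the members of $\cE_{h,h+2}$ that come from affine planes.

By a theorem of Wilson~\cite{Wilson}, for fixed $h$ and large $\D$ a system $S(2,h+1,h\D+1)$ exists exactly when $h+1$ divides $\D(h\D+1)$. This gives the next statement.

\begin{corollary}\label{cor:conj}
Conjecture~\ref{conj:cdop} is true, and Conjecture~\ref{conj:cps} is true for all sufficiently large $\D$. For fixed $h$ and large $\D$, some graph of maximum degree $\D$ has $\hpcf(G)=h\D+1$ if and only if $h+1$ divides $\D(\D-1)$.
\end{corollary}

The constant $\D_0$ is large and we do not compute it. Our method says nothing about Conjecture~\ref{conj:cps} for small $\D$.

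Theorem~\ref{thm:main} is derived from a result that applies to a wider range of palettes. Call two vertices \emph{linked} if they are adjacent or have a common neighbor of degree at most $h+1$. Linked vertices receive different colors in every proper $h$-CF coloring. A \emph{near-clique} is a set of vertices each of which is linked to all but at most $\D/(100h)$ of the others.

\begin{theorem}\label{thm:near}
Fix $h\ge1$, let $\D$ be sufficiently large, and let $k$ be an integer with $h\D-\D^{4/5}\le k\le h\D$. If $\D(G)\le\D$ and $G$ has no near-clique on $k+1$ vertices, then $\hpcf(G)\le k$.
\end{theorem}

Near-cliques cannot be replaced here by sets of pairwise linked vertices. For $h=1$, take the complete multipartite graph with $n^3$ parts of size $n$, and for each $4$-subset of a part add a vertex adjacent to that subset. Then $\D=n^4+O(n^3)$, and at most $n^3$ vertices are pairwise linked. Each part needs $n-2$ colors of its own, so $\pcf\ge\D-O(\D^{3/4})$.

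For ordinary colorings of graphs of large maximum degree, Molloy and Reed~\cite{MR} showed that $k$-colorability remains decidable in polynomial time for $k$ down to about $\D-\sqrt\D$. For proper conflict-free and odd colorings the threshold is $\D$ itself. Ahn, Im, and Oum~\cite{AIO} proved that both problems are NP-complete for $k\ge3$, and we show that hardness begins at the first maximum degree not covered by Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:hard}
For every $k\ge14$, deciding whether $\pcf(G)\le k$ and deciding whether $\odd(G)\le k$ are NP-complete for graphs with $\D(G)\le k+1$.
\end{theorem}

Thus, for graphs of maximum degree at most a large $\D$, both problems are solvable in polynomial time when $k\ge\D$ and NP-complete when $14\le k\le\D-1$.

Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from Theorem~\ref{thm:near}, Section~\ref{sec:near} proves Theorem~\ref{thm:near}, and Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}. Several ingredients come from earlier work. The division into dense sets and sparse vertices, the creation of repeated colors at random, and the matching of anti-edges in a dense set are due to Reed~\cite{Reed} and Molloy and Reed~\cite{MRbook,MR}. Treating vertices of small degree separately and setting colors aside for large neighborhoods are ideas from~\cite{DOP,KP,LR,CDOP}. Joining pairs that lie in many small neighborhoods comes from~\cite{LR}. Our last step uses the counting method of Rosenfeld~\cite{Ros} and Wanless and Wood~\cite{WW}, which Cranston and Liu~\cite{CL} applied to conflict-free colorings. What is new is that the colors set aside need not be extra colors. We place each of them on exactly one vertex of every dense set, and the sparse vertices can afford to give them up.

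From now until the end of Section~\ref{sec:near}, $h$ is fixed, $\D$ is sufficiently large, and
\[
d=h\D,\qquad \gamma=\frac1{100h^2},
\]
so that $\D/(100h)=\gamma d$. Constants in asymptotic notation depend only on $h$. If a vertex $v$ has $u$ unique colors under a partial coloring, then its \emph{deficit} is $\delta(v)=\max\{0,h_v-u\}$. We write $s(v)$ for the number of its repeated colors.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We write $\cE$ for $\cE_{h,\D}$. Vertices of small degree will always be colored last, by means of the following lemma.

\begin{lemma}\label{lem:finish}
Consider a partial proper $k$-coloring of a graph $G$ and a set $A\subseteq V(G)$. For each $v\in A$, choose $\delta(v)$ uncolored neighbors of $v$ as its \emph{helpers}. Suppose that every uncolored vertex $u$ satisfies
\begin{equation}\label{eq:finish}
(h+1)\deg_G(u)+\sum_{v:\ u\text{ is a helper of }v}s(v)<k .
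\end{equation}
Then the coloring extends to a proper $k$-coloring of $G$ in which every vertex of $A$ has deficit $0$.
\end{lemma}

\begin{proof}
Color the remaining vertices one at a time. When coloring $u$, avoid for each neighbor $v$ the color of $v$ and $h$ unique colors of $v$, or all of them if there are fewer. If $u$ is a helper of $v$ and $v$ still has positive deficit, avoid the repeated colors of $v$ as well.

No deficit ever increases. While $v$ has positive deficit, all of its unique colors are avoided, so its set of repeated colors does not change. Hence \eqref{eq:finish} guarantees an available color at each step. Every helper colored while $v$ has positive deficit gives $v$ a new unique color.
\end{proof}

\subsection{The exceptional graphs}

In a graph of $\cE$, call the points (if $h\ge2$) or the original vertices of the blocks (if $h=1$) \emph{major}, and call the other vertices \emph{minor}. Major vertices have degree $\D$.

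\begin{lemma}\label{lem:almost}
If $v$ is a minor vertex of $G\in\cE$, then $G$ has a proper $d$-coloring in which $v$ sees exactly $h$ colors, $h-1$ of them unique, and every other vertex has deficit $0$.
\end{lemma}

\begin{proof}
First let $h\ge2$, or let $G$ be a single block. Color the $d+1$ major vertices so that two neighbors of $v$ share a color and no other color is used twice. Every other minor vertex sees $h+1$ different colors. A major vertex with positive deficit has at most one repeated color and at least $\D-2$ minor neighbors, so we may choose its helpers arbitrarily. Apply Lemma~\ref{lem:finish} with $A=V(G)\setminus\{v\}$.

Now let $h=1$, and use induction on the number of blocks. Write $G=G_1\cup G_2$, where $G_1,G_2\in\cE$ share only a cut-vertex $u$, and $v\in V(G_1)$. Apply the lemma to $(G_1,v)$ and $(G_2,u)$. Permute the colors of $G_2$ so that the two colorings agree on $u$. We are still free to choose the single color on $N_{G_2}(u)$. If $u=v$, let it be the color on $N_{G_1}(v)$. If $u\ne v$, let it differ from a unique color of $u$ in $G_1$.
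\end{proof}

\begin{lemma}\label{lem:exception}
If $G\in\cE$, then $\hpcf(G)=d+1$. If $h=1$, then also $\odd(G)=d+1$.
\end{lemma}

\begin{proof}
If $G$ has no minor vertex, then $h=1$ and $G=K_{\D+1}$, and the statement is clear. Otherwise take a coloring from Lemma~\ref{lem:almost}, and give the new color $d+1$ to a neighbor of $v$ that has the repeated color of $v$. This gives $v$ a further unique color and increases no deficit, so $\hpcf(G)\le d+1$.

If $h\ge2$, then the $d+1$ points are pairwise linked, which gives the lower bound. Let $h=1$, and consider any proper $\D$-coloring of $G$. In each block two major vertices have the same color. They are the two neighbors in that block of some minor vertex, and we let the block \emph{point} at one such minor vertex.

The incidence graph of blocks and minor vertices is a tree. Start at any block and move to the vertex at which it points. If that vertex lies in a block pointing elsewhere, move to that block and repeat. This walk never turns back, so it ends at a vertex $u$ such that every block containing $u$ points at $u$. Then $N_G(u)$ is a disjoint union of monochromatic pairs, and the coloring is not odd.
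\end{proof}

\subsection{A minimum counterexample}

Suppose that Theorem~\ref{thm:main} fails. By Lemma~\ref{lem:exception}, there is a connected graph $G\notin\cE$ with $\D(G)\le\D$ and $\hpcf(G)>d$, and we choose one with the fewest vertices. By Theorem~\ref{thm:near}, it has a near-clique $D$ with $|D|=d+1$. Every vertex of $D$ has degree at least $(1-\gamma)\D>h+1$.

A component $H$ of $G-D$ is \emph{pendant} if either
\begin{itemize}
\item $H$ is a single vertex of degree $h+1$ in $G$, or
\item $h=1$, $H\in\cE$, and exactly two edges join $H$ to $D$, both with the same end in $H$.
\end{itemize}
In either case exactly one vertex of $H$, its \emph{root}, has neighbors in $D$, and it has $h+1$ of them. Let $W$ be the set of vertices in the other components of $G-D$.

Two vertices of $D$ are \emph{tied} if they are linked or adjacent to the same root. Otherwise they form a \emph{free pair}. Let $m$ be the number of free pairs, and let $m(x)\le\gamma d$ be the number of those containing $x$. Give an edge between $D$ and $W$ \emph{weight} $h$ if its end in $W$ has degree at least $h+2$, and weight $1$ otherwise.

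\begin{claim}\label{clm:weight}
The edges from $x\in D$ to $W$ have total weight at most $m(x)$. Moreover, $m\ge1$.
\end{claim}

\begin{proof}
An edge $xw$ ties $x$ to one vertex of $D$ if $w\in D$, and to $h$ vertices if $w$ is a root. If $w\in W$, then it ties $x$ to no vertex when $\deg_G(w)\ge h+2$, and to at most $h-1$ vertices otherwise. Since $x$ has at most $\D$ incident edges and is tied to $h\D-m(x)$ vertices, the first assertion follows.

If $m=0$, then $W=\emptyset$, every edge at $x$ ties it to exactly $h$ vertices, and no pair is tied twice. For $h\ge2$, this says that $G$ is the incidence graph of a Steiner system on $D$. For $h=1$, it says that $D$ and the roots induce a subdivided $K_{\D+1}$, and all other blocks lie in pendant components. Either way $G\in\cE$, a contradiction.
\end{proof}

We color $W$ first. A component $H\notin\cE$ of $G[W]$ receives a proper $h$-CF $d$-coloring, by the minimality of $G$. In a component $H\in\cE$, choose a vertex $v_H$ with a neighbor in $D$. It is minor in $H$, and we color $H$ by Lemma~\ref{lem:almost} with $v=v_H$.

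Every $w\in W$ now has $h$ unique colors or sees at most $h$ colors. Let $\Psi(w)$ consist of the color of $w$, together with $h$ of its unique colors in the first case and all the colors it sees in the second. Let $\delta(w)$ be its present deficit in $G$. Thus $\delta(v_H)=1$, and no other vertex of a component in $\cE$ has positive deficit. A vertex $w$ with positive deficit in a component $H\notin\cE$ has $\delta(w)=h_w-\deg_H(w)$.

Given a set $M$ of disjoint free pairs, a neighbor $x\in D$ of $w\in W$ is \emph{single for $w$} if $M$ does not pair $x$ with another neighbor of $w$. Call $M$ \emph{good} if every $w\in W$ has at least $\delta(w)$ single neighbors. The empty set is good. Put $q=\lfloor4(h+1)m/d\rfloor$.

\begin{claim}\label{clm:matching}
There is a good set of $q+1$ pairs.
\end{claim}

\begin{proof}
Let $M$ be good with $|M|\le q$. Call a free pair disjoint from the pairs of $M$ \emph{harmful to $w$} if adding it to $M$ leaves $w$ with fewer than $\delta(w)$ single neighbors. If such a pair exists, then $\delta(w)\ge1$, the pair consists of two single neighbors of $w$, and $w$ has at most $\delta(w)+1$ single neighbors. Also $\deg_G(w)\ge h+2$, since the pair is not linked. So at most $\binom{\delta(w)+1}{2}$ pairs are harmful to $w$.

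If $w$ lies in a component outside $\cE$, then it has at least $\delta(w)+2$ neighbors in $D$, and its edges to $D$ have total weight at least $h(\delta(w)+2)$. If $w=v_H$, then one pair is harmful to $w$, and the edges from $H$ to $D$ have total weight at least $3$. Indeed, for $h\ge2$ two edges at $v_H$ already weigh $2h$, and for $h=1$ there is a third edge because $H$ is not pendant.

In both cases the number of pairs harmful to $w$ is at most $\frac{h+1}{2(h+2)}$ times the weight just counted, and no edge is counted for two vertices $w$. The total weight is at most $2m$ by Claim~\ref{clm:weight}, so at most $m-m/(h+2)$ pairs are harmful. The number of free pairs meeting a pair of $M$ is at most
\[
2q\gamma d\le8\gamma(h+1)m<m/(h+2).
\]
Hence some free pair can be added to $M$.
\end{proof}

Fix such a set $M$. Its pairs and the unpaired vertices partition $D$ into $d-q$ independent \emph{classes}. Forbid a color for a class if it lies in $\Psi(w)$ for a neighbor $w\in W$ of the class. By Claim~\ref{clm:weight}, each class has at most $2(h+1)\gamma d\le d/2$ forbidden colors, and there are at most $2(h+1)m$ prohibitions in all. So at most $q$ colors are forbidden for more than $d/2$ classes.

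It follows that any one class has at least $d/2$ allowed colors, and any family of more than $d/2$ classes has at least $d-q$ allowed colors between them. By Hall's theorem, we can give the classes distinct allowed colors. The coloring remains proper. Since $M$ is good, every vertex of $W$ now has deficit $0$.

Let $G'$ be the subgraph induced by $D$, $W$, and the roots. Only the roots are uncolored in $G'$, and each of them sees $h+1$ different colors. Let $x\in D$ have positive deficit. Each repeated color of $x$ appears on a neighbor in $W$ or on a pair of $M$. As $m\le\gamma d(d+1)/2$, we get
\[
s(x)\le\gamma d+q+1\le6h\gamma d=0.06\,d/h .
\]
Thus $x$ has at most $2s(x)+h$ neighbors in $D$, and its edges to $W$ tie it to at most $h\gamma d$ vertices. It is tied to at least $(1-\gamma)d$ vertices, so it is adjacent to more than $h$ roots. Choose its helpers among them arbitrarily. At a root, the left side of \eqref{eq:finish} is at most $(h+1)^2+0.12d<d$. By Lemma~\ref{lem:finish}, $G'$ has a proper $h$-CF $d$-coloring.

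If $h=1$, it remains to color the pendant components $H\in\cE$. Apply Lemma~\ref{lem:almost} to $H$ and its root, which is minor in $H$, and permute the colors so that the root keeps its color. The root sees two different colors in $D$ and only one color in $H$, so it still has a unique color. We have found a proper $h$-CF $d$-coloring of $G$, a contradiction. This proves Theorem~\ref{thm:main}, given Theorem~\ref{thm:near}.

\section{Proof of Theorem~\ref{thm:near}}\label{sec:near}

We use three known tools. The first is the symmetric Local Lemma (see~\cite{MRbook}): if each of finitely many events has probability at most $P$ and is mutually independent of all but $N\ge1$ of the others, and $4PN\le1$, then with positive probability none occurs. The second is the Chernoff bound: if $X$ is a sum of independent random variables with values in $[0,\lambda]$, and $\mu\ge\mathbb{E}X$, then
\[
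\Pr(X\ge2\mu)\le e^{-\mu/(3\lambda)}\qquad\text{and}\qquad\Pr(X\le\mathbb{E}X/2)\le e^{-\mathbb{E}X/(8\lambda)} .
\]
An event holds \emph{with high probability} if it fails with probability $d^{-\omega(1)}$. The third tool is Haxell's bound on the strong chromatic number.

\begin{theorem}[\cite{Hax}]\label{thm:haxell}
Let $H$ be a graph, and let $\ell\ge3\D(H)$ be a positive integer. For every partition of $V(H)$ into sets of size at most $\ell$, there is a proper $\ell$-coloring of $H$ that is injective on each set.
\end{theorem}

\subsection{Removing the vertices of small degree}

For a family $\cS$ of sets, $\deg_\cS(x)$ denotes the number of its members containing $x$. For a set $S$, put $r(S)=\min\{h,|S|-2\}$. Theorem~\ref{thm:near} reduces to the following statement.

\begin{lemma}\label{lem:core}
Let $d-d^{0.8}\le k\le d$. Let $F$ be a graph on $V$, let $\cS$ be a family of subsets of $V$ with sizes in $[3,d^{0.3}]$, and let $\cL$ be a family of subsets of $V$ with sizes in $(d^{0.3},d]$. Suppose that
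\begin{enumerate}[(i)]
\item $\deg_F(x)+h\deg_\cS(x)\le d$ and $\deg_\cL(x)\le d$ for all $x\in V$, and
\item there is no set of $k+1$ vertices each of which is adjacent to all but at most $\gamma d$ of the others.
\end{enumerate}
Then $F$ has a proper $k$-coloring in which every $S\in\cS\cup\cL$ has at least $r(S)$ unique colors.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:near} from Lemma~\ref{lem:core}]
Call a vertex of $G$ \emph{low} if its degree is at most $\D/10$, and \emph{high} otherwise. Let $V$ be the set of high vertices, and let $F$ join the linked pairs in $V$. Let $\cL$ consist of all sets $N_G(u)\cap V$ of size greater than $d^{0.3}$. Let $\cS$ consist of the sets $N_G(u)\cap V$ with size in $[3,d^{0.3}]$ for which $u$ is low and $\deg_G(u)\ge h+2$. Each edge of $G$ at $x\in V$ contributes at most $h$ to $\deg_F(x)+h\deg_\cS(x)$, so (i) holds. Condition (ii) holds by hypothesis. Color $V$ by Lemma~\ref{lem:core}.

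Let $v$ have positive deficit, and let $j$ be its number of high neighbors. Then $j\le d^{0.3}$. Suppose first that $v$ is low. If $\deg_G(v)\le h+1$, then its high neighbors have distinct colors. If $\deg_G(v)\ge h+2$, then it has at least $j-2$ unique colors. In both cases $s(v)\le1$ and $\delta(v)\le\deg_G(v)-j$, and we choose its helpers arbitrarily.

If $v$ is high, then it has at least $\D/20$ low neighbors. Split them into $h$ groups of size at least $\D/(30h)$, and do this for every such $v$. Each low vertex lies in at most $\D/10$ groups. By Hall's theorem, we can pick a representative of every group so that no vertex is picked more than $3h$ times. Take the helpers of $v$ from its $h$ representatives.

At a low vertex, the left side of \eqref{eq:finish} is at most $(h+2)\D/10+3hd^{0.3}<k$. Lemma~\ref{lem:finish} completes the coloring.
\end{proof}

The rest of the section proves Lemma~\ref{lem:core}. Set
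\[
a=d^{0.98},\qquad p=\lceil d^{0.9}\rceil,\qquad t=\lceil d^{0.75}\rceil,\qquad K=10^4h .
\]
A set in $\cS$ is \emph{tiny} if it has at most $K$ elements. The colors in $[t]$ are \emph{special}. They will be used only in the first of three coloring steps, and they provide the unique colors for the sets in $\cL$.

\subsection{Dense sets}

A \emph{core} is a set $C\subseteq V$ with $|C|\ge d-a$ such that $|C\setminus N_F(x)|\le a$ for all $x\in C$. Then $|C|\le d+a$, and each vertex of $C$ has at least $d-2a$ neighbors in $C$. So at most $3ad$ edges leave $C$.

Fix a maximal family of disjoint cores $C_1,C_2,\ldots$, and let $D_i$ be the set of vertices with at least $(1-\gamma/2)d$ neighbors in $C_i$. The sets $D_i$ are disjoint, $C_i\subseteq D_i$, and $|D_i\setminus C_i|\le4a$. Each vertex of $D_i$ therefore has at most $\gamma d/2+5a\le\gamma d$ non-neighbors in $D_i$. By (ii),
\begin{equation}\label{eq:size}
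|D_i|\le k .
\end{equation}
Vertices in $\bigcup_iD_i$ are \emph{dense}, and the others are \emph{sparse}. A \emph{friend} of $C_i$ is a vertex outside $D_i$ with at least $\gamma d/10$ neighbors in $C_i$. Each $C_i$ has $O(a)$ friends, and each vertex is a friend of $O(1)$ cores.

Obtain $F^+$ from $F$ by joining two vertices whenever
\begin{enumerate}[(a)]
\item they lie in the same $D_i$, or
\item they lie together in more than $d^{0.1}$ tiny sets, or
\item they are friends of the same $C_i$.
\end{enumerate}
Rule (b) adds at most $Kd^{0.9}$ edges at each vertex, and rule (c) adds $O(a)$. Rule (a) adds at most $\gamma d$ edges at a dense vertex, and at most $5a$ at a vertex of some $C_i$.

\begin{claim}\label{clm:sparse}
If $y$ is sparse and $\deg_F(y)\ge d-a/4$, then $N_F(y)$ contains at least $a^2/100$ pairs that are non-adjacent in $F^+$.
\end{claim}

\begin{proof}
Suppose not. Delete from $N_F(y)$ the vertices that lie in at least $a/4$ such pairs. There are at most $0.08a$ of these, so the remaining set $C$ has size at least $d-a/2$. Each $x\in C$ has at least $d-a$ neighbors in $C$ in the graph $F^+$. Hence the number of $F$-neighbors of $x$ outside $C$ is at most $\gamma d+O(a)$, and it is $O(a)$ if $x$ is sparse or lies in some $C_i$.

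We show that $C$ meets some $C_i$. This follows from the last sentence if $C$ contains a dense vertex or a sparse friend of a core. Otherwise rules (a) and (c) add no edges inside $C$. Then $C$ is a core, and it meets some $C_i$ by maximality.

Take $x\in C\cap C_i$. It has at least $d-2a$ neighbors in $C_i$, and all but $O(a)$ of them lie in $C\subseteq N_F(y)$. Thus $y\in D_i$, a contradiction.
\end{proof}

\subsection{A random partial coloring}

For each color $c\in[p]$, every vertex \emph{bids} for $c$ with probability $1/d$, and every core $C_i$ draws $K$ \emph{reserves} for $c$ uniformly from $C_i$, with replacement. All these choices are independent. We say that $c$ \emph{marks} a vertex if that vertex bids for $c$ or is a reserve for $c$.

Put $\rho=2K/d$. Any $j$ given vertices are all marked by $c$ with probability at most $\rho^j$. This follows from a union bound over the bids and draws responsible, since one draw cannot mark two vertices. By the Chernoff bound, for every set $Y$ with $|Y|\ge d^{0.3}$,
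\begin{equation}\label{eq:fresh}
\text{with high probability at most }2p\rho|Y|=O(d^{-0.1}|Y|)\text{ vertices of $Y$ are ever marked.}
\end{equation}

A vertex is \emph{fresh at $c$} if no color less than $c$ marks it. A tiny set is \emph{damaged by $c$} if $c$ marks two of its vertices that are non-adjacent in $F^+$. It is \emph{damaged} if this happens for some $c$. Sets that are not tiny are never called damaged.

Let $F_c$ be obtained from $F^+$ by joining $x$ and $x'$ whenever they lie in a common set damaged by a color less than $c$, provided that each of $x,x'$ lies in at most $d^{0.2}$ sets damaged by colors less than $c$. This adds at most $Kd^{0.2}$ edges at each vertex. So $\D(F_c)\le1.1d$, and
\begin{equation}\label{eq:cover}
|N_{F_c}(x)\cap C_i|\le|N_F(x)\cap C_i|+O(a)\qquad\text{whenever }x\notin D_i .
\end{equation}

A vertex $x$ \emph{wins} $c$ if it bids for $c$, is fresh at $c$, and satisfies the following.
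\begin{enumerate}[({W}1)]
\item No $F_c$-neighbor of $x$ bids for $c$, or is a reserve for $c$ in a core $C_i$ with $x\notin D_i$.
\item No tiny set containing $x$ has two other vertices marked by $c$.
\end{enumerate}
A reserve for $c$ is \emph{usable} if it is fresh at $c$ and no reserve for $c$ in another core is adjacent to it in $F$ or shares a tiny set with it.

Every winner of $c$ receives the color $c$. If no vertex of $D_i$ wins $c$, then the first usable reserve for $c$ in $C_i$, if there is one, receives $c$. A vertex can only receive the first color that marks it, so this defines a partial coloring.

\begin{claim}\label{clm:win}
Fix $c$, and condition on all choices for the colors less than $c$. Let $X\subseteq Y\subseteq V$ with $|Y|\le d$, where $X$ consists of one vertex fresh at $c$, or of two such vertices that are non-adjacent in $F_c$. For each $i$, let $Z_i\subseteq C_i$ contain the $F_c$-neighbors in $C_i$ of all vertices of $X\setminus D_i$. Suppose that $|Z_i|\le(1-\gamma/4)|C_i|$ for all $i$, and that $\sum_i|Z_i|\le3d$. Then, with probability $\Omega(d^{-|X|})$, all vertices of $X$ win $c$, no vertex of $Y\setminus X$ bids for $c$, and no reserve for $c$ lies in any $Z_i$.
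\end{claim}

\begin{proof}
The vertices of $X$ all bid with probability $d^{-|X|}$, and we condition on this. The probability that no other vertex of $Y$ and no $F_c$-neighbor of a vertex of $X$ bids, and that the reserves avoid the sets $Z_i$, is at least
\[
(1-1/d)^{4d}\prod_i\bigl(1-|Z_i|/|C_i|\bigr)^K=\Omega(1).
\]
Here we used that the ratios $|Z_i|/|C_i|$ are bounded away from $1$ and have bounded sum. This event implies (W1) for the vertices of $X$.

If (W2) fails, then $c$ marks either two vertices outside $X$ in a tiny set meeting $X$, or one further vertex in a tiny set containing two vertices of $X$. By rule (b), there are at most $d^{0.1}$ sets of the second kind. So (W2) fails with probability at most $2dK^2\rho^2+d^{0.1}K\rho=o(1)$.
\end{proof}

\begin{claim}\label{clm:good}
With positive probability, all of the following hold.
\begin{enumerate}[({P}1)]
\item Every vertex lies in at most $d^{0.2}$ damaged sets.
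\item In every $S\in\cS$ that is not tiny, fewer than $K/2$ vertices are marked by a color that marks another vertex of $S$.
\item For all $i$ and all $c\in[p]$, the core $C_i$ has a usable reserve for $c$.
\item Every $L\in\cL$ has at least $h$ unique special colors.
\item If $y$ is sparse and $\deg_F(y)\ge d-a/4$, then at least $d^{0.85}$ colors are repeated on $N_F(y)$.
\end{enumerate}
\end{claim}

\begin{proof}
We show that each individual requirement fails with probability at most $d^{-50}$.

\smallskip\noindent(P1) A given color damages a set containing $x$ with probability at most $dK^2\rho^2=O(1/d)$. So with high probability at most $\log^2d$ colors do so. The tiny sets containing $x$ cover at most $Kd$ vertices, and with high probability no color marks more than $\log^2d$ of them. A pair that is non-adjacent in $F^+$ lies in at most $d^{0.1}$ tiny sets. Hence $x$ lies in at most $d^{0.1}\log^6d$ damaged sets.

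\smallskip\noindent(P2) If the requirement fails for $S$, then we can select $j\in\{K/2,K/2+1\}$ pairs $(x,c)$, with $x\in S$ marked by $c$, so that each color selected is selected at least twice. There are $O(p^{j/2}|S|^j)$ possible selections, and each occurs with probability at most $\rho^j$. The total is $O(d^{-j/4})$.

\smallskip\noindent(P3) By (i), a vertex in a core is adjacent in $F$ to, or shares a tiny set with, at most $2Ka$ vertices outside its core. So each reserve for $c$ in another core rules out at most $2Ka$ vertices of $C_i$. These contributions are independent, and their expected sum is at most $2Ka|C_i|\rho=O(a)$. With high probability they rule out at most $2a\log^2d$ vertices. By \eqref{eq:fresh}, with high probability only $O(p)$ vertices of $C_i$ are not fresh at $c$. Given this, each of the $K$ reserves of $C_i$ is unusable with probability at most $d^{-0.01}$, independently. All are unusable with probability at most $d^{-100}$.

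\smallskip\noindent(P4) If some core contains at least $\gamma d/10$ vertices of $L$, then let $L'$ be a largest set of the form $L\cap C_j$. Otherwise let $L'=L$. Fix a special color $c$ and a vertex $x\in L'$ that is fresh at $c$. Put $Z_i=\emptyset$ if $x\in D_i$, and $Z_i=(L\cup N_{F_c}(x))\cap C_i$ otherwise. By \eqref{eq:cover}, we have $|Z_i|\le d/2+O(a)$ in the first case of the definition of $L'$, and $|Z_i|\le(1-\gamma/2+\gamma/10)d+O(a)$ in the second. So Claim~\ref{clm:win} applies with $X=\{x\}$ and $Y=L$.

On the event in that claim, $c$ is unique on $L$. Indeed, a reserve for $c$ in $L$ must lie in a core $C_i$ with $x\in D_i$, and the reserves of that core are not used because $x$ wins. These events are disjoint for different $x$. Hence, as long as at least half of $L'$ is fresh, $c$ becomes unique on $L$ with conditional probability $\Omega(|L'|/d)=\Omega(d^{-0.7})$.

Expose the special colors in order. Count a color as a success if it becomes unique on $L$, or if more than half of $L'$ has already been marked. The number of successes stochastically dominates a binomial variable with mean $\Omega(td^{-0.7})=\Omega(d^{0.05})$. By the Chernoff bound and \eqref{eq:fresh}, the requirement holds with high probability.

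\smallskip\noindent(P5) Let $Y=N_F(y)$, and suppose that at most $2p\rho|Y|=O(p)$ vertices of $Y$ are not fresh at $c$. By Claim~\ref{clm:sparse}, $Y$ contains at least
\[
a^2/100-O(pd)-Kd^{1.2}\ge a^2/200
\]
pairs $X$ of fresh vertices that are non-adjacent in $F_c$. For such a pair, let $Z_i$ be the set of $F_c$-neighbors in $C_i$ of the vertices of $X\setminus D_i$. By rule (c), the two vertices of $X$ are not both friends of $C_i$. So \eqref{eq:cover} gives $|Z_i|\le(1-\gamma/2+\gamma/10)d+O(a)$, and Claim~\ref{clm:win} applies.

The resulting events are disjoint for different $X$, so $c$ becomes repeated on $Y$ with conditional probability $\Omega(a^2/d^2)=\Omega(d^{-0.04})$. Exposing all $p$ colors in order and arguing as for (P4), we get $\Omega(d^{0.86})$ repeated colors with high probability.

\smallskip
Finally, let $\Gamma$ be the graph on $V$ that joins two vertices if they are adjacent in $F^+$ or lie in a common member of $\cS\cup\cL$. Then $\D(\Gamma)\le2d^2$. Attach each bid to its vertex, and attach the draws of $C_i$ to one vertex of $C_i$. The marks on a vertex are determined by the choices within distance $1$ of it in $\Gamma$. Whether it wins is determined within distance $3$, and its color within distance $4$.

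Attach each requirement to the vertex concerned, or to a vertex of the set or core concerned. It is then determined by the choices within distance $5$, and each vertex carries at most $4d$ requirements. So each requirement is mutually independent of all but $d^{23}$ others, and the Local Lemma applies.
\end{proof}

Fix an outcome satisfying (P1)--(P5). For $S\in\cS$, let $\pi(S)$ be the number of vertices of $S$ that are uncolored or have a color unique on $S$. We will maintain the inequality
\begin{equation}\label{eq:pi}
\pi(S)\ge\begin{cases}r(S)&\text{if $S$ is damaged,}\\ r(S)+2&\text{otherwise.}\end{cases}
\end{equation}

\begin{claim}\label{clm:partial}
The partial coloring is proper, each color of $[p]$ appears exactly once on each $D_i$, and \eqref{eq:pi} holds for all $S\in\cS$.
\end{claim}

\begin{proof}
Let two vertices receive the same color $c$. If one of them wins $c$, then they are non-adjacent in $F_c$ by (W1), since a reserve of $C_i$ is used only when no vertex of $D_i$ wins. Otherwise they are usable reserves of different cores, so they are non-adjacent in $F$ and share no tiny set. The first two assertions follow from this, rule (a), and (P3).

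If $S$ is not tiny, then $\pi(S)\ge K/2\ge h+2$ by (P2). Let $S$ be tiny. If no color is repeated on $S$, then $\pi(S)=|S|\ge r(S)+2$. Otherwise let $c$ be the least repeated color. By the previous paragraph, $S$ is damaged by $c$, and some vertex of $S$ wins $c$. By (W2), $c$ appears only twice on $S$. By (P1), $S$ is a clique in $F_{c'}$ for every $c'>c$, so no later color is repeated on $S$. Thus $\pi(S)=|S|-2\ge r(S)$.
\end{proof}

\subsection{Completing the coloring}

We next color the dense vertices. Let $R_i$ be the set of uncolored vertices of $D_i$, and let $R=\bigcup_iR_i$. By \eqref{eq:size} and Claim~\ref{clm:partial}, $|R_i|\le k-p$.

For each $S\in\cS$, choose $\min\{h+2,|S\cap R|\}$ \emph{centers} in $S\cap R$ uniformly at random, independently for different $S$. Let $H$ be the graph on $R$ that consists of the edges of $F$ between different sets $R_i$, together with the edges from each center of each $S$ to all other vertices of $S\cap R$.

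A vertex $x\in R_i$ has at most $\gamma d/2$ neighbors outside $D_i$ in $F$, and $h\deg_\cS(x)\le\gamma d/2$. Each $S$ containing $x$ contributes at most $d^{0.3}$ edges at $x$, and at most $2(h+2)\le6h$ in expectation. So the expected total contribution is at most $3\gamma d$. By the Chernoff bound, $\deg_H(x)\le d/10$ with high probability. This event is mutually independent of the corresponding events for all but $d^{1.3}$ other vertices, so the Local Lemma lets us choose the centers with $\D(H)\le d/10$.

By Theorem~\ref{thm:haxell}, $H$ has a proper coloring with the colors $p+1,\dots,k$ that is injective on every $R_i$. Together with the earlier colors, this is a partial proper coloring of $F$. Every center of $S$ has a color unique on $S$. So either $\pi(S)$ is unchanged or $S$ has at least $h+2$ unique colors, and \eqref{eq:pi} still holds.

Let $U$ be the set of vertices that are still uncolored. They are all sparse. For $y\in U$, let $A(y)$ be the set of colors in $[k]$ that are not special and do not appear on $N_F(y)$. Let $g(y)$ be the number of colors repeated on $N_F(y)$, and let $\sigma(y)=d-\deg_F(y)\ge\deg_\cS(y)$. By (P5), either $\sigma(y)>a/4$ or $g(y)\ge d^{0.85}$. With $\beta=d^{0.82}$, we obtain
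\begin{equation}\label{eq:slack}
|A(y)|-|N_F(y)\cap U|\ \ge\ \sigma(y)+g(y)-2d^{0.8}\ \ge\ \tfrac12\deg_\cS(y)+2\beta .
\end{equation}

For $X\subseteq U$, a coloring of $X$ is \emph{valid} if it is proper, each $y\in X$ has a color in $A(y)$, and every $S\in\cS$ with $S\cap U\subseteq X$ has at least $r(S)$ unique colors, counting the vertices colored earlier. Let $n(X)$ be the number of valid colorings of $X$. Restrictions of valid colorings are valid, and $n(\emptyset)=1$ by \eqref{eq:pi}.

\begin{claim}\label{clm:count}
For all $y\in X\subseteq U$, we have $n(X)\ge\beta\,n(X\setminus\{y\})$.
\end{claim}

\begin{proof}
We use induction on $|X|$, and write $n_0=n(X\setminus\{y\})$. By the induction hypothesis, $n(X\setminus J)\le\beta^{1-|J|}n_0$ whenever $y\in J\subseteq X$. By \eqref{eq:slack}, there are at least $(\frac12\deg_\cS(y)+2\beta)n_0$ ways to extend a valid coloring of $X\setminus\{y\}$ properly to $y$ with a color in $A(y)$. Such an extension is invalid only if some $S\in\cS$ with $y\in S\cap U\subseteq X$ has fewer than $r(S)$ unique colors. We count the extensions that fail at a given $S$.

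Fix $T\subseteq S\cap U$ with $y\in T$ and $|T|=\min\{|S\cap U|,h+2\}$. When all of $S\setminus T$ is colored and $T$ is uncolored, \eqref{eq:pi} holds, because either $T=S\cap U$ or $|T|=h+2$. Now reveal the colors of $T$ one at a time. A color that is new to $S$ leaves $\pi(S)$ unchanged, and any other color decreases it by at most $2$.

Let $j=1$ if $S$ is damaged, and $j=2$ otherwise. If the extension fails at $S$, then at least $j$ vertices of $T$ receive colors that are not new. Let $J$ consist of the first $j$ of them. Then every color on $J$ also appears on $S\setminus J$.

There are $O(1)$ choices for $J$. If $y\in J$, then the number of extensions with this property is at most $|S|^j\,n(X\setminus J)$. If $y\notin J$, then it is at most $k|S|^j\,n(X\setminus(J\cup\{y\}))$. Since $\beta\le k$, both quantities are at most
\[
k(|S|/\beta)^j\,n_0\le d^{\,1-0.52j}\,n_0 .
\]
So $O(d^{-0.04})n_0$ extensions fail at an undamaged set, and $O(d^{0.48})n_0$ fail at a damaged one. By (P1),
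\[
n(X)\ge\Bigl(\tfrac12\deg_\cS(y)+2\beta-O(d^{-0.04})\deg_\cS(y)-O(d^{0.68})\Bigr)n_0\ge\beta n_0 .\qedhere
\]
\end{proof}

By Claim~\ref{clm:count}, $U$ has a valid coloring. It completes a proper $k$-coloring of $F$ in which every $S\in\cS$ has at least $r(S)$ unique colors. No special color was used after the random step, so by (P4) every $L\in\cL$ has at least $h$ unique colors. This proves Lemma~\ref{lem:core}, and hence Theorem~\ref{thm:near}.

\section{Proof of Theorem~\ref{thm:hard}}\label{sec:hard}

Both problems are in NP. Tovey~\cite{Tovey} proved that satisfiability is NP-complete for formulas in which every clause has two or three distinct variables and every variable occurs at most three times. After repeatedly removing variables that occur with only one sign, together with their clauses, we may assume that each literal occurs at most twice.

Given such a formula, we build a graph $G$. For each variable take a clique $Q$ on $k-2$ vertices and four further vertices $x_1,x_2,x_3,x_4$, each adjacent to all of $Q$, and add the edges $x_1x_2$ and $x_3x_4$. Call $\{x_1,x_3\}$ and $\{x_2,x_4\}$ the \emph{positive pairs}, and call $\{x_1,x_4\}$ and $\{x_2,x_3\}$ the \emph{negative pairs}. Assign to each occurrence of the variable its own pair of the corresponding sign. For each clause, add a vertex adjacent to the pairs assigned to its literals. Each $x_i$ lies in two pairs, so $\D(G)\le k+1$.

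In a proper $k$-coloring, both $\{x_1,x_2\}$ and $\{x_3,x_4\}$ receive the two colors missing from $Q$. So either the positive pairs are bichromatic and the negative pairs are monochromatic, or the reverse holds. Declare the variable true in the first case. If the coloring is odd, then each clause vertex is adjacent to a bichromatic pair, and the formula is satisfied.

Conversely, take a satisfying assignment. Each variable shares a clause with at most six others. As $k\ge14$, we can greedily give each variable two colors so that variables in a common clause get disjoint sets. Use these two colors on $x_1,\dots,x_4$ according to the truth value, and use the other $k-2$ colors on $Q$. Give each clause vertex a color not used on its at most six neighbors.

A true literal gives its clause vertex two unique colors. Every other vertex has at least $k-3$ neighbors in its clique $Q$, all with distinct colors, and at most two of these colors appear again in its neighborhood. So the coloring is proper and conflict-free.

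Thus the formula is satisfiable if and only if $\odd(G)\le k$, and also if and only if $\pcf(G)\le k$. \qed

\end{document}
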